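# A short proof of the Haglund–Rhoades–Shimozono theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haglund, Rhoades and Shimozono proved that the graded Frobenius characteristic of the generalized coinvariant algebra $R_{n,k}$ is, up to a twist, the combinatorial side of the Delta Conjecture at $t=0$. We prove this from the definitions, for both the rise and the valley version. The algebraic half uses one polynomial identity and a dimension count. The combinatorial half uses one bijection. We need no Gröbner bases, Demazure characters, orbit harmonics, skewing operators or tableaux.

## 1. Introduction

### The theorem

For $1\le k\le n$, the generalized coinvariant algebra is the graded $S_n$-module

$$R_{n,k}=\mathbb Q[x_1,\dots,x_n]/\langle x_1^k,\dots,x_n^k,\ e_n,e_{n-1},\dots,e_{n-k+1}\rangle ,$$

where $e_r$ is the elementary symmetric polynomial in $x_1,\dots,x_n$. We write symmetric functions in separate variables $z=(z_1,z_2,\dots)$. As usual, $\omega$ is the involution exchanging $h_r(z)$ and $e_r(z)$, and $\operatorname{grFrob}V=\sum_d q^d\operatorname{Frob}V_d$. The operator $\operatorname{rev}_q$ reverses the coefficients of a polynomial in $q$.

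A *labelled Dyck path* $P$ of size $n$ is a sequence $(a_1,\ell_1),\dots,(a_n,\ell_n)$ of pairs of integers with $a_i\ge0$ and $\ell_i\ge1$. We require that $a_1=0$, that $a_i\le a_{i-1}+1$, and that $\ell_i>\ell_{i-1}$ whenever $a_i=a_{i-1}+1$.

- An index $i\ge2$ is a *rise* if $a_i=a_{i-1}+1$.
- An index $i\ge2$ is a *contractible valley* if $a_i<a_{i-1}$, or if $a_i=a_{i-1}$ and $\ell_i>\ell_{i-1}$.
- A pair $i<j$ is a *diagonal inversion* if $a_i=a_j$ and $\ell_i<\ell_j$, or if $a_i=a_j+1$ and $\ell_i>\ell_j$.

Let $d_i$ count the diagonal inversions with first index $i$, and put $z^P=\prod_i z_{\ell_i}$. The two combinatorial sides of the Delta Conjecture [HRW] are

$$\operatorname{Rise}_{n,k}(z;q,t)=\sum_{P,S}q^{\sum_i d_i}\;t^{\sum_{i\notin S}a_i}\,z^P,$$

$$\operatorname{Val}_{n,k}(z;q,t)=\sum_{P,S}q^{-(n-k)+\sum_{i\notin S}d_i}\;t^{\sum_i a_i}\,z^P.$$

Here $S$ runs over sets of $n-k$ rises of $P$ in the first sum, and over sets of $n-k$ contractible valleys in the second.

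**Theorem** ([HRS, Theorem 6.11]). *Let $1\le k\le n$, and let $C_{n,k}(z;q)$ be either $\operatorname{Rise}_{n,k}(z;q,0)$ or $\operatorname{Val}_{n,k}(z;q,0)$. Then $C_{n,k}$ is symmetric in $z$, and*

$$\operatorname{grFrob}R_{n,k}=\operatorname{rev}_q\,\omega\,C_{n,k}(z;q).$$

In [HRS], $C_{n,k}$ is defined as the common value of these two series and of $\operatorname{Rise}_{n,k}(z;0,q)$ and $\operatorname{Val}_{n,k}(z;0,q)$. All four had earlier been shown to be equal and symmetric [RW, W, R1]. We do not use those results. For the two series at $t=0$, equality and symmetry come out of our proof.

### Earlier proofs

The original proof [HRS] first computes the dimensions of a larger family of rings $R_{n,k,s}$. The lower bound comes from the ideal of a finite point set, a method now called orbit harmonics. The upper bound comes from a Gröbner basis of Demazure characters and a bijective count of standard monomials. The two sides of the theorem are then compared under all the skewing operators $e_j^\perp$.

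Griffin [G] treats a more general family. He replaces the Gröbner basis by a spanning argument in the style of Garsia and Procesi [GP], but still uses orbit harmonics and skewing. Meyer [Me] refines the Schur expansion of $\operatorname{grFrob}R_{n,k}$, starting from a basis established in [HRS].

The simplest earlier route that I know of is due to Gillespie and Rhoades [GR]. It is the one chosen, as the simpler approach, in Rhoades's survey [R2]. It avoids skewing by using an exact sequence from [HRS] to reduce to $\mathbb Q[x_1,\dots,x_n]/\langle x_1^k,\dots,x_n^k\rangle$. It still needs two substantial inputs:

1. Exactness rests on the dimension formula for $R_{n,k,s}$, obtained beforehand by the methods above.
2. The output is a sum over standard tableaux. Identifying it with the Delta Conjecture requires the Schur expansion of $C_{n,k}$, due to Wilson [W].

### What is new

We keep the reduction of Gillespie and Rhoades and remove both inputs.

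1. The easy, right exact part of the sequence already bounds the dimensions from below. Together with a short upper bound, it proves the dimension formula and exactness at the same time.
2. A rule for ranking the columns of an ordered multiset partition shows directly that the Dyck path series obey the same recurrence and initial condition as the rings.

Several ingredients are borrowed, and all of them are proved here. The rings $R_{n,k,s}$ and the maps between them are from [HRS, §6], where a form of Lemma 1 also appears. Lemma 2 is the Garsia–Procesi spanning argument, in a special case of Griffin's setting. The translation in §3.1 is part of [HRW, Proposition 4.1]. Inserting letters in increasing order is Carlitz's method, as extended in [RW, W], and related statistics that allow empty columns appear in [G].

The only outside fact used in the proof is that the permutation module on the cosets of $S_{m_0}\times S_{m_1}\times\cdots$ has Frobenius characteristic $h_{m_0}(z)h_{m_1}(z)\cdots$.

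### Plan

Fix $n\ge1$. Consider the following conditions on a family of series $\Phi_{k,s}$, indexed by $0\le s\le k\le n$:

$$\Phi_{k,0}=\sum_{m_0+\dots+m_{k-1}=n}\ \prod_{j=0}^{k-1}q^{jm_j}e_{m_j}(z),\tag{A}$$

$$\Phi_{k,s}=\Phi_{k,s+1}+q^{n-s}\,\Phi_{k-1,s}\qquad(s<k).\tag{B}$$

The $m_j$ are nonnegative integers, and $\Phi_{0,0}=0$. By induction on $s$, these conditions determine the family. We construct one solution from the rings and another from the paths.

## 2. The rings

Set $e_0=1$, and $e_r=0$ for $r<0$ or $r>n$. For any $n\ge0$ and $0\le s\le k$, define

$$R_{n,k,s}=\mathbb Q[x_1,\dots,x_n]/\langle x_1^k,\dots,x_n^k,\ e_r\ (r>n-s)\rangle .$$

Thus $R_{n,k,k}=R_{n,k}$, while $R_{n,k,0}$ has a basis consisting of the $k^n$ monomials with all exponents less than $k$.

Let $N(n,k,s)$ be the number of maps $f:\{1,\dots,n\}\to\{1,\dots,k\}$ whose image contains $1,\dots,s$. Sorting these maps by the value $f(n)$ gives

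$$N(n,k,s)=s\,N(n-1,k,s-1)+(k-s)\,N(n-1,k,s)\qquad(n\ge1),\tag{1}$$

where the first term is omitted if $s=0$. Sorting them by whether $s+1$ is in the image gives

$$N(n,k,s)=N(n,k,s+1)+N(n,k-1,s)\qquad(s<k).\tag{2}$$

**Lemma 1.** *Let $y$ be one of the variables, and let $e'_r$ be the elementary symmetric polynomials in the other $n-1$ variables. In $R_{n,k,s}$ we have*

$$e'_r=-y\,e'_{r-1}\quad(r>n-s)\qquad\text{and}\qquad y^s e'_{n-s}=0 .$$

*Proof.* The first relation follows from $e_r=e'_r+y\,e'_{r-1}$. Applying it $s$ times gives $y^se'_{n-s}=(-1)^se'_n=0$. ∎

**Lemma 2.** $\dim R_{n,k,s}\le N(n,k,s)$.

*Proof.* Induct on $n$. For $n=0$, both sides are $1$ if $s=0$ and $0$ otherwise.

For $n\ge1$, put $R=R_{n,k,s}$ and $y=x_n$. Since $y^k=0$, the dimension of $R$ is the sum of the dimensions of the layers

$$L_j=y^jR/y^{j+1}R\qquad(0\le j<k).$$

Each $L_j$ is generated by $y^j$ as a module over $\mathbb Q[x_1,\dots,x_{n-1}]$. It is annihilated by every $x_i^k$. By the first relation in Lemma 1, it is also annihilated by $e'_r$ for all $r>n-s$. So for $j<s$ it is a quotient of $R_{n-1,k,s-1}$.

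For $j\ge s$, the second relation shows that $e'_{n-s}$ annihilates $L_j$ as well, so $L_j$ is a quotient of $R_{n-1,k,s}$. The bound now follows from (1). ∎

**Proposition 3.** *For $0\le s\le k\le n$ we have $\dim R_{n,k,s}=N(n,k,s)$. If $s<k$, there is an exact sequence of $S_n$-modules*

$$0\longrightarrow R_{n,k-1,s}\xrightarrow{\ \cdot\,e_{n-s}\ }R_{n,k,s}\longrightarrow R_{n,k,s+1}\longrightarrow0 .\tag{3}$$

*Proof.* Let $s<k$. For each variable $y$, Lemma 1 gives

$$y^{k-1}e_{n-s}=y^{k-1}e'_{n-s}+y^ke'_{n-s-1}=0\quad\text{in }R_{n,k,s}.$$

So the multiplication map in (3) is well defined. It is equivariant, and its cokernel is $R_{n,k,s+1}$ by definition.

We prove the dimension formula and injectivity together, by induction on $s$. For $s=0$ the dimension is $k^n=N(n,k,0)$. Suppose the formula holds for $s$ and all $k$ with $s\le k\le n$. For $k>s$, right exactness, Lemma 2 and (2) give

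$$\begin{aligned}N(n,k,s)=\dim R_{n,k,s}&\le\dim R_{n,k,s+1}+\dim R_{n,k-1,s}\\&\le N(n,k,s+1)+N(n,k-1,s)=N(n,k,s).\end{aligned}$$

Both inequalities are therefore equalities. The first says that the multiplication map is injective. The second gives the dimension formula for $s+1$. ∎

Now fix $n\ge1$ and put $F_{k,s}=\operatorname{grFrob}R_{n,k,s}$. The group $S_n$ permutes the monomial basis of $R_{n,k,0}$. An orbit is specified by the numbers $m_j$ of variables having exponent $j$, and it lies in degree $\sum_j jm_j$. Hence

$$F_{k,0}=\sum_{m_0+\dots+m_{k-1}=n}\ \prod_{j=0}^{k-1}q^{jm_j}h_{m_j}(z).\tag{4}$$

The two maps in (3) have degrees $n-s$ and $0$. So (4) and (3) show that *the family $\omega F_{k,s}$ satisfies* (A) *and* (B).

## 3. The paths

A *$k$-tuple* will mean a sequence $M=(M_1,\dots,M_k)$ of possibly empty sets of positive integers, with $\sum_i|M_i|=n$. We call the sets *columns*. An *entry* is a pair $(i,b)$ with $b\in M_i$, and $z^M$ is the product of $z_b$ over all entries. For every positive integer $b$, put

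$$u_i(b)=\#\{a\in M_i:a<b\}.$$

### 3.1. Setting $t=0$

Define $d(M)=\sum d(i,b)$, summed over the entries of $M$, where

$$d(i,b)=\begin{cases}\#\{j<i:u_j(b)>u_i(b)\}+\#\{j>i:u_j(b)\ge u_i(b)>0\}&\text{(rise case)},\\[2pt]\#\{j<i:u_j(b)>0\}&\text{(valley case)}.\end{cases}$$

We check that the definitions in §1 reduce to

$$C_{n,k}(z;q)=\sum_{\substack{k\text{-tuples }M\\\text{with no empty column}}}q^{d(M)}z^M.\tag{5}$$

*Rise case.* A pair $(P,S)$ survives at $t=0$ exactly when $a_i=0$ for all $i\notin S$. Then $(a_1,\dots,a_n)$ is a concatenation of $k$ runs of the form $0,1,2,\dots$. The labels increase along each run and form arbitrary nonempty sets $M_1,\dots,M_k$. The entry $(i,b)$ has $a$-value $u=u_i(b)$.

Charge each diagonal inversion to its entry with the larger label. Then $(i,b)$ is charged once for each earlier column that has a label less than $b$ at $a$-value $u$. These are the $j<i$ with $u_j(b)>u$. It is also charged once for each later column that has a label less than $b$ at $a$-value $u-1$. These are the $j>i$ with $u_j(b)\ge u>0$. This proves (5).

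*Valley case.* At $t=0$ all $a_i$ vanish. Cut the word $\ell_1\cdots\ell_n$ before each index outside $S$. This gives $k$ increasing segments, which form arbitrary nonempty sets $M_1,\dots,M_k$.

The sum $\sum_{i\notin S}d_i$ counts the pairs consisting of the first letter of a segment and a larger letter to its right. Exactly $n-k$ of these pairs lie within a single segment. The others match an entry $(i,b)$ with a column $j<i$ such that $\min M_j<b$. This proves (5).

### 3.2. Ranking the columns

Let $M$ be any $k$-tuple. For each $b$, list all $k$ columns as follows. First come the columns with $u_i(b)=0$, from left to right. The remaining columns follow:

- in the rise case, by increasing $u_i(b)$, with ties broken from left to right;
- in the valley case, from right to left.

Let $c(i,b)\in\{0,\dots,k-1\}$ be the number of columns before column $i$ in the list for $b$. Put $c(M)=\sum c(i,b)$, summed over the entries of $M$, and define

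$$G_{k,s}=\sum_{\substack{k\text{-tuples }M\\M_1,\dots,M_s\ne\varnothing}}q^{c(M)}z^M .$$

**Lemma 4.** *The family $G_{k,s}$ satisfies* (A) *and* (B). *Moreover, for every $k$-tuple $M$,*

$$n(k-1)-c(M)=d(M)+\sum_{i:\,M_i\ne\varnothing}(k-i).\tag{6}$$

*Proof.* (A) Send $M$ to $(B_0,\dots,B_{k-1})$, where each entry $(i,b)$ contributes the letter $b$ to the set $B_{c(i,b)}$. The list for $b$ depends only on the placement of the letters less than $b$. So every sequence of sets $(B_0,\dots,B_{k-1})$ of total size $n$ comes from exactly one $M$, obtained by placing the $1$'s, then the $2$'s, and so on. This bijection preserves $z^M$, and $c(M)=\sum_j j|B_j|$. Summing over all sets $B_j$ of sizes $m_j$ gives (A).

(B) The difference $G_{k,s}-G_{k,s+1}$ enumerates the tuples in which $M_1,\dots,M_s$ are nonempty and $M_{s+1}$ is empty. Deleting column $s+1$ is a bijection onto the tuples enumerated by $G_{k-1,s}$, and it preserves the relative order of the other columns in every list. For an entry $(i,b)$, the empty column $s+1$ precedes column $i$ in the list for $b$, except when $i\le s$ and $b=\min M_i$. There are exactly $s$ exceptions, so the deletion lowers $c(M)$ by $n-s$.

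(6) For an entry $(i,b)$, there are $k-1-c(i,b)$ columns after column $i$ in the list for $b$. If $u_i(b)>0$, these are exactly the columns counted by $d(i,b)$. If $u_i(b)=0$, that is, if $b=\min M_i$, they are the columns counted by $d(i,b)$ together with all $k-i$ columns to the right of $i$. Sum over the $n$ entries. ∎

For example, take $M=(13\mid2\mid12)$ in the rise case. The lists for $b=1,2,3$ are $123$, $213$, $123$. Thus $(B_0,B_1,B_2)=(123\mid\varnothing\mid12)$ and $c(M)=4$. Here $d(M)=3$, and (6) reads $10-4=3+3$.

### 3.3. Proof of the theorem

Both $\omega F_{k,s}$ and $G_{k,s}$ satisfy (A) and (B), so they are equal. Take $s=k$ and put $\delta=n(k-1)-\binom k2$. By (5) and (6),

$$\omega\operatorname{grFrob}R_{n,k}=G_{k,k}=q^{\delta}\,C_{n,k}(z;q^{-1}).$$

In particular, $C_{n,k}$ is symmetric. The left side is a polynomial in $q$ with nonzero constant term, since the degree zero part of $R_{n,k}$ is $\mathbb Q$. Hence $C_{n,k}$ has degree exactly $\delta$ in $q$, and the right side is $\operatorname{rev}_qC_{n,k}$. Applying $\omega$ completes the proof. ∎

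## 4. The other descriptions of $R_{n,k}$

This section is not needed for the theorem. It recovers the Artin basis and the other descriptions of the module given in [HRS]. We do not reprove their separate theorems on the Gröbner basis and the Garsia–Stanton basis. Throughout, $1\le k\le n$.

**The ungraded module.** *As an $S_n$-module, $R_{n,k}$ is the permutation module on ordered set partitions of $\{1,\dots,n\}$ into $k$ blocks.*

The decomposition that proves (2) is $S_n$-equivariant. So the characters of the permutation modules on the maps counted by $N(n,k,s)$ satisfy the same recurrence as those of $R_{n,k,s}$. They agree for $s=0$, and hence for $s=k$, where the maps are the surjections.

**The Artin basis.** *The ring $R_{n,k}$ has a basis consisting of the monomials $x_1^{b_1}\cdots x_n^{b_n}$ such that all $b_i<k$ and some subsequence of $(b_1,\dots,b_n)$ is componentwise at most $(0,1,\dots,k-1)$.*

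Define $\mathcal A(n,k,s)$ in the same way, using $(0,1,\dots,s-1)$. For $n\ge1$, this set consists of the monomials

- $m\,x_n^j$ with $0\le j<s$ and $m\in\mathcal A(n-1,k,s-1)$, and
- $m\,x_n^j$ with $s\le j<k$ and $m\in\mathcal A(n-1,k,s)$.

By the proof of Lemma 2 it spans $R_{n,k,s}$, and by (1) it has $N(n,k,s)$ elements. Proposition 3 shows that it is a basis.

**The Hilbert series.** *We have $\operatorname{Hilb}(R_{n,k};q)=\operatorname{rev}_q\big([k]!_q\operatorname{Stir}_q(n,k)\big)$.*

Here $\operatorname{Stir}_q(n,k)=\operatorname{Stir}_q(n-1,k-1)+[k]_q\operatorname{Stir}_q(n-1,k)$, with $\operatorname{Stir}_q(1,1)=1$ and value $0$ outside $1\le k\le n$. By the theorem, the Hilbert series is the reversal of the coefficient $K(n,k)$ of $z_1\cdots z_n$ in (5). In the valley case, the letter $n$ contributes $i-1$ to $d(M)$ when it lies in column $i$, and it affects no other contribution. It is either alone in its column or not, so

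$$K(n,k)=[k]_q\big(K(n-1,k-1)+K(n-1,k)\big),\qquad K(1,1)=1.$$

This is also the recurrence for $[k]!_q\operatorname{Stir}_q(n,k)$.

**The Schur expansion.** *We have*

$$\operatorname{grFrob}R_{n,k}=\sum_{T\in\operatorname{SYT}(n)}q^{\operatorname{maj}T}{n-\operatorname{des}T-1\brack n-k}_q\,s_{\operatorname{shape}T}(z).$$

Following [GR], we prove more generally that

$$F_{k,s}=\sum_{T\in\operatorname{SYT}(n)}q^{\operatorname{maj}T}{n+k-s-\operatorname{des}T-1\brack n-s}_q\,s_{\operatorname{shape}T}(z).$$

By (4) and the Cauchy identity, $F_{k,0}=\sum_{\lambda\vdash n}s_\lambda(1,q,\dots,q^{k-1})\,s_\lambda(z)$. The case $s=0$ is therefore the standard specialization [S, Proposition 7.19.12]

$$s_\lambda(1,q,\dots,q^{k-1})=\sum_{T\in\operatorname{SYT}(\lambda)}q^{\operatorname{maj}T}{n+k-\operatorname{des}T-1\brack n}_q .$$

The proposed formula satisfies (B) term by term, by the rule ${a\brack b}_q={a-1\brack b-1}_q+q^b{a-1\brack b}_q$ with $b=n-s$.

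**The Hall–Littlewood expansion.** *With $n(\lambda)=\sum_i(i-1)\lambda_i$, we have*

$$\operatorname{rev}_q\operatorname{grFrob}R_{n,k}=\omega C_{n,k}=\sum_{\lambda\vdash n,\ \ell(\lambda)=k}q^{n(\lambda)-\binom k2}{k\brack m_1(\lambda),\dots,m_n(\lambda)}_q\,Q'_\lambda(z;q).\tag{7}$$

Replacing $j$ by $k-1-j$ in (A) shows that $G_{k,0}(q)=q^{n(k-1)}G_{k,0}(q^{-1})$. Deleting empty columns does not change $d(M)$. So (6), summed over all $k$-tuples according to their number $r$ of nonempty columns, gives

$$F_{k,0}=\sum_{r=1}^kq^{\binom r2}{k\brack r}_q\,\omega C_{n,r}\qquad(1\le k\le n).$$

This triangular system determines the series $\omega C_{n,r}$. On the other hand, the Hall–Littlewood Cauchy identity and principal specialization [Ma, III.4 and III.2, Example 1] give

$$F_{k,0}=\sum_{\lambda\vdash n}P_\lambda(1,q,\dots,q^{k-1};q)\,Q'_\lambda(z;q),$$

$$P_\lambda(1,q,\dots,q^{k-1};q)=q^{n(\lambda)}{k\brack\ell(\lambda)}_q{\ell(\lambda)\brack m_1(\lambda),\dots,m_n(\lambda)}_q .$$

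Thus the right side of (7) solves the same system, which proves (7).

## References

[G] S. T. Griffin, *Ordered set partitions, Garsia–Procesi modules, and rank varieties*, Trans. Amer. Math. Soc. 374 (2021). arXiv:2004.00788.

[GP] A. M. Garsia and C. Procesi, *On certain graded $S_n$-modules and the $q$-Kostka polynomials*, Adv. Math. 94 (1992), 82–138.

[GR] M. Gillespie and B. Rhoades, *Higher Specht bases for generalizations of the coinvariant ring*, Ann. Comb. 25 (2021). arXiv:2005.02110.

[HRS] J. Haglund, B. Rhoades and M. Shimozono, *Ordered set partitions, generalized coinvariant algebras, and the Delta Conjecture*, Adv. Math. 329 (2018), 851–915. arXiv:1609.07575.

[HRW] J. Haglund, J. Remmel and A. T. Wilson, *The Delta Conjecture*, Trans. Amer. Math. Soc. 370 (2018), 4029–4057. arXiv:1509.07058.

[Ma] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

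[Me] K. P. Meyer, *Descent representations for generalized coinvariant algebras*, Algebr. Comb. 3 (2020), 805–830. arXiv:1711.11355.

[R1] B. Rhoades, *Ordered set partition statistics and the Delta Conjecture*, J. Combin. Theory Ser. A 154 (2018). arXiv:1605.04007.

[R2] B. Rhoades, *Generalizations of the flag variety tied to the Macdonald-theoretic delta operators*, arXiv:2204.03386.

[RW] J. Remmel and A. T. Wilson, *An extension of MacMahon's equidistribution theorem to ordered set partitions*, J. Combin. Theory Ser. A 134 (2015), 242–277.

[S] R. P. Stanley, *Enumerative Combinatorics*, Vol. 2, Cambridge University Press, 1999.

[W] A. T. Wilson, *An extension of MacMahon's equidistribution theorem to ordered multiset partitions*, Electron. J. Combin. 23(1) (2016), P1.5.
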